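\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{Thm}{Theorem}[section]
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Cor}[Thm]{Corollary}
\newtheorem{Fact}[Thm]{Fact}
\theoremstyle{definition}
\newtheorem{Def}[Thm]{Definition}
\newtheorem{Not}[Thm]{Notation}
\theoremstyle{remark}
\newtheorem{Exa}[Thm]{Example}

\newcommand{\g}[1]{{\mathfrak #1}}
\newcommand{\m}[1]{\mathbb{#1}}
\newcommand{\bG}{\mathbf G}
\newcommand{\bO}{\boldsymbol{\Omega}}
\def\al{\alpha}\def\ga{\gamma}\def\de{\delta}\def\eps{\varepsilon}
\def\si{\sigma}\def\om{\omega}
\def\Ga{\Gamma}\def\De{\Delta}\def\La{\Lambda}
\def\bq{\begin{quotation}}\def\eq{\end{quotation}}

\begin{document}
\title{A short proof of arithmeticity for discrete groups\\
containing a horospherical lattice}
\author{Claude}
\date{Autonomous unpublished manuscript}
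\maketitle
\vspace{-3em}

\begin{abstract}
\noindent
Benoist and Miquel proved that, in a semisimple real algebraic Lie group of
real rank at least two, every discrete Zariski dense subgroup containing an
irreducible horospherical lattice is an arithmetic lattice. We give a short
proof that treats all horospherical subgroups at once. It constructs the
rational structure from Mahler's criterion and Goursat's lemma, without
classification or ergodic theory. Like the earlier proofs, it ends with the
theorem of Raghunathan and Venkataramana on unipotent generators.
\end{abstract}
{\footnotesize\tableofcontents}

%1
\section{Introduction}

The following statement was conjectured by Margulis and established by
Benoist and Miquel in \cite{BM}.

\begin{Thm}\label{thmintro}
Suppose that the semisimple real algebraic Lie group $G$ has real rank at
least two. If a discrete Zariski dense subgroup $\Ga$ of $G$ contains an
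irreducible lattice of some non-trivial horospherical subgroup, then $\Ga$ is
an irreducible arithmetic lattice and $G/\Ga$ is not compact.
\end{Thm}

We give a new proof of it, in the slightly stronger form (Theorem
\ref{thmmain}) obtained in \cite{BM}.

\subsection{Horospherical lattices and arithmetic groups}

\bq
We begin by explaining the terms used in the statement.
\eq

The group $G$ is the group of real points of a connected semisimple algebraic
group $\bG$ defined over $\m R$. Its normal subgroups are always understood
to be algebraic. A {\it horospherical subgroup} $U$ is the unipotent radical
of a parabolic subgroup $P$ of $G$, and a {\it lattice} of $U$ is a discrete
cocompact subgroup.

A discrete subgroup of $G$ is {\it irreducible} if it meets each proper normal
subgroup of $G$ in a finite set. A lattice $\De$ of $U$ is
{\it decomposable} if $G$ is an almost direct product of two proper normal
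subgroups $G'$ and $G''$ for which $(\De\cap G')(\De\cap G'')$ has finite
index in $\De$, and {\it indecomposable} otherwise. Irreducible lattices of a
non-trivial $U$ are indecomposable.

A $\m Q$-{\it form} of $G$ is given by an embedding
$G\subset{\rm GL}(N,\m R)$ whose image is defined over $\m Q$. We then write
$G_{\m Q}$ and $G_{\m Z}$ for the groups of rational and of integral points.
By the theorem of Borel and Harish-Chandra \cite{BHC}, $G_{\m Z}$ is a lattice
of $G$. Here a lattice of $G$ is called {\it arithmetic} if its image in the
adjoint group is commensurable with the group of integral points of a
$\m Q$-form of the adjoint group.

\subsection{Previous results}

\bq
We describe the earlier proofs and what we take from them.
\eq

When $\Ga$ is already known to be a lattice, the theorem belongs to the work
of Margulis \cite{Ma74,Ma75} and Raghunathan \cite{Ra75} on non-cocompact
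lattices. When $\Ga$ is already known to lie in some $G_{\m Z}$, it is a
theorem of Raghunathan \cite{Ra92} and Venkataramana \cite{Ve94}, recalled
below as Proposition \ref{prorv}. The later work reduces the general case to
this one, so that the problem is to construct the $\m Q$-form.

Oh \cite{Oh98,Oh99} did so for most absolutely simple groups, by applying
Ratner's theorems to the orbit of a pair of opposite horospherical lattices
under a subgroup of their common Levi subgroup. Selberg had treated products
of groups ${\rm SL}(2)$. His method was simplified by Benoist and Oh
\cite{BO1}, who also settled ${\rm SL}(3,\m R)$ in \cite{BO2}, and it was
extended by Miquel \cite{Mi} to products of groups of rank one.

The general proof in \cite{BM}, which is also the subject of the lectures
\cite{Be}, is the simplest one we know of. It has four parts.
\begin{itemize}
\item[-] Three reduction steps, one of them by induction on $\dim G$, lead to
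the cases where $U$ is reflexive commutative or Heisenberg.
\item[-] In these cases a polynomial with discrete values on $\Ga$ shows that
the orbit of a pair of opposite lattices is closed. This requires the symmetry
group of a polynomial on the Lie algebra of $U$, which is determined from
classification tables and Dynkin's list of maximal subalgebras.
\item[-] The stabilizer of the pair is shown to be infinite, using the
Dani--Margulis recurrence theorem and the Howe--Moore theorem. Two more
arguments deal with minimal parabolic subgroups; one of them has an
exceptional case, which relies on Auslander's projection theorem.
\item[-] A lemma of Margulis on the extension of $\m Q$-forms is applied.
\end{itemize}
We need none of these reductions, tables or theorems. Apart from textbook
facts on algebraic groups and lattices, the one result we quote is
Proposition \ref{prorv}. It is a deep result, and it plays the same role here
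as in \cite{BM}.

Several ideas below are borrowed. The use of a determinant $\Phi$ with
discrete values on $\Ga$ to study the orbit of a pair of lattices comes from
\cite{BM}, where it develops the ideas of Selberg and of \cite{BO1,BO2}. So do
Lemma \ref{lemirr} and the passage to the normalizer in Section
\ref{secunit}. Enlarging $U$ until it is conjugate to an opposite subgroup is
one of Oh's reductions. The lemmas of Section \ref{secorb} are classical and
can be traced to \cite{Ma74,Ma75,Ra72}. The idea of reading off a $\m Q$-form
from rational intersections of subspaces is due to Margulis (see
\cite[\S 4.4]{BM}), and Proposition \ref{prorat} is a variant of his lemma.
Its proof combines Goursat's lemma, the customary use of ${\rm Aut}(\m C)$,
and Vinberg's theorem on trace fields \cite{Vi}. The simplification comes from
the three arguments that we now outline.

\subsection{Strategy of proof}

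\bq
We look for one rational map on $G$ which takes rational values on $\Ga$.
\eq

\subsubsection{A criterion for rationality}
Suppose that a rational map $f$ on $G$ takes rational values on $\Ga$ and is
not invariant under any simple factor. For $\si\in{\rm Aut}(\m C)$, the map
$f$ gives a non-trivial algebraic relation between $\ga$ and $\si(\ga)$. By
Goursat's lemma, $\ga$ and $\si(\ga)$ then have the same adjoint trace. Hence
the traces are rational and $\Ga$ lies in a $\m Q$-form (Chapter
\ref{chaprat}).

In Chapter \ref{chaporb} we choose $U$ of maximal dimension among the
horospherical subgroups in which $\Ga$ has a lattice. There are two cases. A
posteriori they are those of $\m Q$-rank at least two and of $\m Q$-rank one,
a distinction familiar from the theory of non-cocompact lattices.

\subsubsection{Two distinct $\Ga$-conjugates of $P$ are not opposite}
The intersection of their unipotent radicals generates a rational ideal of the
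Lie algebra $\g u$ of $U$. A computation with the Killing form shows that the
normalizer $\g q$ of this ideal is strictly larger than the Lie algebra of
$P$. The criterion applies to $f(g)=\g u\cap{\rm Ad}g(\g q)$ (Section
\ref{secnonopp}).

\subsubsection{Any two distinct $\Ga$-conjugates of $P$ are opposite}
Then $\Phi$ is bounded away from zero on $\Ga\smallsetminus P$. By Mahler's
criterion, a pair of opposite lattices has a bounded orbit under the
unimodular part of the Levi subgroup. We evaluate $\Phi$ on {\it all words} in
the generators of these lattices, whereas \cite{BM} uses two polynomials,
attached to words of length one and two. Goursat's lemma then applies again,
and no symmetry group has to be computed. It shows that the pair has an
infinite stabilizer (Section \ref{secopp}), and an element of this stabilizer
provides the map $f$ (Section \ref{secunit}).

%2
\section{Notation}

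This chapter fixes the notation and lists the known results that we use.

\subsection{Algebraic groups}

The adjoint representation of $G$ has a finite kernel, and its image has
finite index in the adjoint group. It affects neither the hypotheses nor the
conclusions of our theorems. We therefore assume from now on that $G$ is
{\it adjoint}. Thus $\bG$ is the identity component of
${\rm Aut}(\g g_{\m C})$, where $\g g$ is the Lie algebra of $G$, and $G$ is
open in ${\rm Aut}(\g g)$. We write $gX$ for ${\rm Ad}g(X)$. Lie algebras are
denoted by gothic letters and complexified groups by bold letters.

The group $G$ is the direct product of its simple factors $G_a$, and each
normal subgroup is a product of some of them. The same holds for $\bG$ and its
own simple factors. We write $X_a$ for the component in $\g g_a$ of
$X\in\g g$. For a subspace $\g e$ of $\g g$,
\begin{equation}\label{eqideal}
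\mbox{if $[\g g_a,\g e]\subset\g e$ and $X_a\neq0$ for some $X\in\g e$, then
$\g g_a\subset\g e$,}
\end{equation}
because $\g e\cap\g g_a$ is then a non-zero ideal of $\g g_a$.

We denote by $B$ the Killing form, by $\g e^\perp$ the orthogonal of $\g e$
for $B$, and by $\g n(\g e)$ the normalizer of $\g e$ in $\g g$. We also fix a
Euclidean norm on $\g g$. A subalgebra $\g v$ is {\it unipotent} if it is the
Lie algebra of a unipotent algebraic subgroup $V=e^{\g v}$. Recall that the
exponential map is injective on the set of nilpotent elements, and that a
subspace of a nilpotent Lie algebra $\g v$ generates $\g v$ as soon as it maps
onto $\g v/[\g v,\g v]$.

\subsection{Horospherical subgroups}

\bq
The following properties are standard; see \cite[\S4]{BT}.
\eq

Let $P$ be a parabolic subgroup with unipotent radical $U$. Then $P$ is the
normalizer of $\g u$, one has $\g p=\g u^\perp$, and $\g u$ is the sum of the
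algebras $\g u_a:=\g u\cap\g g_a$.

Let $P^-$ be opposite to $P$, with unipotent radical $U^-$. The group
$L:=P\cap P^-$ is reductive and contains a maximal split torus of $G$. One has
$P=L\ltimes U$ and $\g g=\g u^-\oplus\g l\oplus\g u$, and $B$ puts $\g u_a$
and $\g u_a^-$ in duality. Multiplication identifies
$\mathbf U\times\mathbf P^-$ with a Zariski open subset of $\bG$.

The subalgebra generated by $\g u$ and $\g u^-$ is normalized by $\g l$, so it
is an ideal. It is therefore equal to $\g g$ when all the $\g u_a$ are
non-zero. In that case the exponentials of a basis of $\g u$ and of a basis of
$\g u^-$ together generate a Zariski dense subgroup of $G$.

\begin{Fact}\label{facpar}
$a)$ There exists $g\in G$ with $g\g u\cap\g u=0$.\\
$b)$ For $g\in G$, one has $g\g u\cap\g p=0$ if and only if $gPg^{-1}$ is
opposite to $P$, if and only if $g\g u=u\g u^-$ for some $u\in U$.\\
$c)$ If $\g u'$ is another horospherical subalgebra, then
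$\g u+(\g u'\cap\g p)$ is horospherical.
\end{Fact}

In $a)$ one takes the longest element of the Weyl group. The algebra in $c)$
is the orthogonal of $(\g p\cap\g p')+\g u$, which is parabolic by
\cite[4.4]{BT}.

\subsection{Discrete subgroups}

\bq
We recall the results of Mahler, Malcev, Raghunathan and Venkataramana, and
then state the theorem to be proved.
\eq

\begin{Fact}[Mahler, see \cite{Ra72}]\label{facmah}
Given $d$, $\eps>0$ and $R$, there is a constant $C$ with the following
property. If a lattice of a $d$-dimensional Euclidean space has covolume at
most $R$ and no non-zero vector shorter than $\eps$, then it has a basis of
vectors of norm at most $C$.
\end{Fact}

\begin{Fact}[Malcev, see {\cite[Chapter II]{Ra72}}]\label{facmal}
Let $V$ be a unipotent real algebraic group and $\De\subset V$ a discrete
subgroup.\\
$a)$ $\De$ is a lattice of $V$ if and only if it is Zariski dense in $V$.\\
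$b)$ In that case the $\m Q$-span $\g v_{\m Q}$ of $\log\De$ is a
$\m Q$-form of the Lie algebra $\g v$, and $e^\La\subset\De$ for some lattice
$\La$ of the vector space $\g v$. Two lattices of $V$ define the same
$\m Q$-form if and only if they are commensurable.\\
$c)$ In that case a subalgebra $\g w\subset\g v$ is defined over $\m Q$ if and
only if $\De\cap e^{\g w}$ is a lattice of $e^{\g w}$.
\end{Fact}

\begin{Prop}[Raghunathan, Venkataramana]\label{prorv}
Let $G$ have real rank at least two and carry a $\m Q$-simple $\m Q$-form. Let
$U$ and $U^-$ be non-trivial opposite horospherical subgroups defined over
$\m Q$. A subgroup of $G_{\m Z}$ which contains finite index subgroups of
$U_{\m Z}$ and of $U^-_{\m Z}$ has finite index in $G_{\m Z}$.
\end{Prop}

This is proved in \cite{Ra92} and \cite{Ve94} for the radicals of minimal
parabolic $\m Q$-subgroups. The general case follows from the normal subgroup
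theorem, as observed in \cite[Corollary 2.2.2]{Oh98}. The statement above is
\cite[Theorem 1]{Ve22}.

\begin{Thm}\label{thmmain}
Suppose that $G$ has real rank at least two. If a discrete Zariski dense
subgroup $\Ga$ of $G$ contains an indecomposable lattice of some non-trivial
horospherical subgroup, then $\Ga$ is an irreducible arithmetic lattice and
$G/\Ga$ is not compact.
\end{Thm}

%3
\section{Rational maps and $\m Q$-forms}\label{chaprat}

This chapter is purely algebraic: the subgroups in it need not be discrete.
By a {\it rational map} on $\bG$ we mean a morphism $f:\bO\to\mathbf X$ from a
non-empty Zariski open subset $\bO$ of $\bG$ to a variety $\mathbf X$. In
practice $\mathbf X$ will be a vector space or a Grassmannian.

\begin{Def}
A rational map $f:\bO\to\mathbf X$, defined over $\m R$, {\it depends on every
factor} if for each $a$ there are $h\in G_a$ and $g\in\bO$ such that
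$hg\in\bO$ and $f(hg)\neq f(g)$.
\end{Def}

\subsection{Goursat's lemma}

\bq
One algebraic relation between two Zariski dense representations of a group
forces them to differ by an automorphism.
\eq

\begin{Lem}\label{lemgou}
Let $f:\bO\to\mathbf X$ and $f':\bO'\to\mathbf X$ be rational maps on $\bG$,
where $f$ is defined over $\m R$ and depends on every factor. Let
$\Theta\subset\bG\times\bG$ be a subgroup whose two projections are Zariski
dense. Assume that
\begin{equation}\label{eqrel}
f(g)=f'(g')\quad\mbox{for all }(g,g')\in\Theta\cap(\bO\times\bO').
\end{equation}
Then there is $\al\in{\rm Aut}(\g g_{\m C})$ such that $g'=\al g\al^{-1}$ for
all $(g,g')\in\Theta$.
\end{Lem}

\begin{proof}
Let $\mathbf Z$ be the Zariski closure of $\Theta$. Its identity component
$\mathbf Z^\circ$ maps onto $\bG$ under both projections, and \eqref{eqrel}
holds on $\mathbf Z\cap(\bO\times\bO')$. The group
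$\mathbf N:=\{n\in\bG\mid(n,e)\in\mathbf Z\}$ is normal in $\bG$.

Let $n\in\mathbf N$. For $(g,g')$ in a dense open subset of $\mathbf Z^\circ$
one has $f(ng)=f'(g')=f(g)$. So the rational map $f$ is invariant under left
translation by $\mathbf N$. Being defined over $\m R$, it is also invariant
under the complex conjugate group $\overline{\mathbf N}$. If $\mathbf N$ were
non-trivial, $\mathbf N\overline{\mathbf N}$ would contain one of the $G_a$,
which is excluded.

Hence the second projection $\mathbf Z\to\bG$ is an isomorphism, and there is
a surjective morphism $\psi:\bG\to\bG$ with $g=\psi(g')$ on $\mathbf Z$. The
kernel of $\psi$ is finite and normal, hence trivial. So $\psi$ is an
automorphism of $\bG$, and we let $\al$ be the differential of $\psi^{-1}$.
\end{proof}

\subsection{Construction of $\m Q$-forms}

\bq
We apply this lemma to the Galois conjugates of a subgroup.
\eq

\begin{Prop}\label{prorat}
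Let $\Ga$ be a Zariski dense subgroup of $G$ and $\mathbf X$ a variety defined
over $\m Q$. Let $f:\bO\to\mathbf X$ be a rational map, defined over $\m R$,
which depends on every factor. If $f(\ga)\in\mathbf X(\m Q)$ for all
$\ga\in\Ga\cap\bO$, then $\Ga\subset G_{\m Q}$ for some $\m Q$-form of $G$.
\end{Prop}

\begin{proof}
Write the elements of $\bG$ as matrices in a basis of $\g g_{\m C}$ with
rational structure constants. A field automorphism $\si$ of $\m C$ then acts
on $\bG$, as a group automorphism and as a Zariski homeomorphism. The map
$f':=\si\circ f\circ\si^{-1}$ is a morphism on $\si(\bO)$, and
$$
f'(\si(\ga))=\si(f(\ga))=f(\ga)\quad\mbox{for all }\ga\in\Ga\cap\bO .
$$
Lemma \ref{lemgou}, applied to $\Theta=\{(\ga,\si(\ga))\mid\ga\in\Ga\}$, shows
that the matrices $\ga$ and $\si(\ga)$ have the same trace. The fixed field of
${\rm Aut}(\m C)$ is $\m Q$, so ${\rm tr}\,\ga\in\m Q$ for all $\ga\in\Ga$.

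The rest is a classical argument (compare \cite{Vi}). Let
$A\subset{\rm End}(\g g)$ be the real algebra spanned by $G$. It is stable
under transposition for the scalar product given by a Cartan involution, so
the form ${\rm tr}(xy)$ is non-degenerate on $A$. By Zariski density, $A$ has
a basis $\ga_1,\ldots,\ga_N$ contained in $\Ga$. The coordinates of an element
$\ga\in\Ga$ in this basis are rational, since the numbers
${\rm tr}(\ga_i\ga_j)$ and ${\rm tr}(\ga\ga_j)$ are. Left multiplication on
$A$ thus embeds $G$ in ${\rm GL}(N,\m R)$ and sends $\Ga$ into
${\rm GL}(N,\m Q)$. The image of $G$ is the Zariski closure of the image of
$\Ga$, so it is defined over $\m Q$.
\end{proof}

%4
\section{Discrete orbits}\label{chaporb}

In this chapter $\Ga$ is a discrete Zariski dense subgroup of $G$. Following
Margulis, we call a closed subgroup $H$ of $G$ {\it $\Ga$-compact} if
$H/(\Ga\cap H)$ is compact. A unipotent subalgebra $\g v$ is $\Ga$-compact if
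$e^{\g v}$ is; it then carries the $\m Q$-form of Fact \ref{facmal}.

\subsection{Stabilizers and $\Ga$-compact subgroups}\label{secorb}

\bq
We produce new $\Ga$-compact subgroups from known ones.
\eq

\begin{Lem}\label{lemstab}
Let $G$ act continuously on a manifold, and let $\xi$ be a point whose orbit
$\Ga\xi$ is closed and discrete. If $H$ is $\Ga$-compact, so is the stabilizer
$H_\xi$ of $\xi$ in $H$.
\end{Lem}

\begin{proof}
Write $H=C\,(\Ga\cap H)$ with $C\subset H$ compact. The set
$C^{-1}\xi\cap(\Ga\cap H)\xi$ is finite, say equal to
$\{\ga_1\xi,\ldots,\ga_k\xi\}$ with $\ga_i\in\Ga\cap H$. Let $h=c\ga$ be an
element of $H_\xi$, with $c\in C$ and $\ga\in\Ga\cap H$. Then
$\ga\xi=c^{-1}\xi$ is one of the $\ga_i\xi$. In the product
$h=(c\ga_i)(\ga_i^{-1}\ga)$, the second factor belongs to $\Ga\cap H_\xi$ and
the first one stays in a compact set.
\end{proof}

\begin{Lem}\label{lemorb}
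Let $\g w$ be a $\Ga$-compact unipotent subalgebra of dimension $d\geq1$, and
$\om$ a non-zero vector of $\wedge^d\g w$.\\
$a)$ The orbit $\Ga\om$ is closed and discrete in $\wedge^d\g g$.\\
$b)$ If $\g v$ is a $\Ga$-compact unipotent subalgebra, so is
$\g v\cap\g n(\g w)$.
\end{Lem}

\begin{proof}
$a)$ The set $\mathcal N$ of nilpotent $X\in\g g$ with $e^X\in\Ga$ is
$\Ga$-invariant and has finitely many points in each ball. Choose a lattice
$\La$ of $\g w$ contained in $\mathcal N$. We may assume that $\om$ is the
exterior product of a basis of $\La$. For $\ga\in\Ga$, the lattice $\ga\La$ of
$\ga\g w$ lies in $\mathcal N$ and has covolume $\|\ga\om\|$. If
$\|\ga\om\|\leq R$, Fact \ref{facmah} gives a basis of $\ga\La$ in a ball that
depends only on $R$. There are finitely many such bases in $\mathcal N$, and
each one determines $\ga\om$ up to sign.

$b)$ A unipotent element which normalizes $\g w$ fixes $\om$. So the
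stabilizer of $\om$ in $e^{\g v}$ is $e^{\g v\cap\g n(\g w)}$, and Lemma
\ref{lemstab} applies.
\end{proof}

\subsection{Irreducibility}

\bq
Here is the only place where indecomposability is used. The lemma is taken
from \cite[\S4.1]{BM}, and we include a proof.
\eq

\begin{Lem}\label{lemirr}
If $\Ga$ contains an indecomposable lattice $\De$ of a non-trivial
horospherical subgroup $U$, then $\Ga$ meets every proper normal subgroup of
$G$ trivially.
\end{Lem}

\begin{proof}
All the $\g u_a$ are non-zero, since otherwise $\De$ would lie in a proper
normal subgroup and be decomposable. Suppose that $\Ga$ meets a proper normal
subgroup non-trivially. The Zariski closure $G'$ of the intersection is
normalized by $\Ga$, hence normal. Write $G=G'\times G''$; both factors are
non-trivial.

Since $\Ga\cap G'$ is Zariski dense in $G'$, it contains a finite family
$\xi=(\ga_1,\ldots,\ga_k)$ whose centralizer in $G$ is $G''$. The orbit of
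$\xi$ under conjugation by $\Ga$ is closed and discrete in $G^k$. By Lemma
\ref{lemstab}, $U\cap G''$ is $\Ga$-compact. The Zariski closure of
$\Ga\cap G''$ is then a normal subgroup containing $U\cap G''$, so it is
$G''$. We can now exchange $G'$ and $G''$, and we find that $U\cap G'$ is
$\Ga$-compact too. As $\De$ has finite index in $\Ga\cap U$, the group
$(\De\cap G')(\De\cap G'')$ is a lattice of $U$. So $\De$ is decomposable, a
contradiction.
\end{proof}

From now on $\Ga$ satisfies the hypotheses of Theorem \ref{thmmain}. By Lemma
\ref{lemirr}, every non-zero $\Ga$-compact unipotent subalgebra $\g v$ has the
following property:
\begin{equation}\label{eqall}
\mbox{there is $X\in\g v$ such that $X_a\neq0$ for all $a$.}
\end{equation}
Indeed, any non-zero $X\in\g v$ with $e^X\in\Ga$ will do.

\subsection{The choice of $U$}

\bq
We discard the horospherical subgroup given in the theorem in favor of a
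largest one.
\eq

\begin{Lem}\label{lemmax}
Let $\g u$ have maximal dimension among the $\Ga$-compact horospherical
subalgebras, and let $P$ be its normalizer.\\
$a)$ For all $\ga\in\Ga$, the algebra $\ga\g u\cap\g p$ is $\Ga$-compact and
equal to $\ga\g u\cap\g u$.\\
$b)$ There is $\ga_0\in\Ga$ such that $\ga_0P\ga_0^{-1}$ is opposite to $P$.
\end{Lem}

\begin{proof}
$a)$ The algebra $\g v:=\ga\g u\cap\g p$ is $\Ga$-compact by Lemma
\ref{lemorb}.$b$. The algebra $\g u+\g v$ is horospherical by Fact
\ref{facpar}.$c$, and $\Ga$-compact by Fact \ref{facmal}.$a$. Maximality gives
$\g v\subset\g u$.

$b)$ The condition $g\g u\cap\g u=0$ is Zariski open and, by Fact
\ref{facpar}.$a$, non-empty. So it holds for some $\ga_0\in\Ga$. By $a)$, one
has $\ga_0\g u\cap\g p=0$, and Fact \ref{facpar}.$b$ applies.
\end{proof}

\begin{Not}\label{notmain}
For the rest of the paper we fix $\g u$, $P$ and $\ga_0$ as in Lemma
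\ref{lemmax}, and a lattice $\La$ of $\g u$ with $e^\La\subset\Ga$. Let
$d:=\dim\g u$ and let $\om\in\wedge^d\g u$ be non-zero. We set
$$
\g u^-:=\ga_0\g u,\quad\La^-:=\ga_0\La,\quad\om^-:=\ga_0\om,\quad
P^-:=\ga_0P\ga_0^{-1},\quad L:=P\cap P^- .
$$
Let $\Ga_0\subset\Ga$ be the subgroup generated by $e^\La$ and $e^{\La^-}$. By
\eqref{eqall}, all the $\g u_a$ are non-zero. Hence $\g u$ and $\g u^-$
generate $\g g$, and $\Ga_0$ is Zariski dense.
\end{Not}

\subsection{The polynomial $\Phi$}

\bq
We measure how far $gPg^{-1}$ is from failing to be opposite to $P$.
\eq

The Killing form induces on $\wedge^d\g g$ the $G$-invariant bilinear form
$$
b(X_1\wedge\cdots\wedge X_d\,,\,Y_1\wedge\cdots\wedge Y_d):=\det(B(X_i,Y_j)).
$$
We define a polynomial function on $\bG$ by
$$
\Phi(g):=b(g\om,\om).
$$
Since $\g u^\perp=\g p$, for $g\in G$ one has
\begin{equation}\label{eqphi}
\Phi(g)\neq0\iff g\g u\cap\g p=0 .
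\end{equation}
By Fact \ref{facpar}.$b$, the open set $\{\Phi\neq0\}$ is
$\mathbf U\mathbf P^-\ga_0$. For $g$ in this set, let $u_g$ be the
$\mathbf U$-component of $g\ga_0^{-1}$. The map $g\mapsto u_g$ is a morphism
defined over $\m R$, and
\begin{equation}\label{equg}
g\om=t_g\,u_g\om^-\quad\mbox{where}\quad t_g=\Phi(g)/\Phi(\ga_0).
\end{equation}
The value of $t_g$ is found by pairing with $\om$, which is fixed by
$\mathbf U$.

\begin{Lem}\label{lemphi}
$a)$ The function $\Phi$ depends on every factor.\\
$b)$ The set $\Phi(\Ga)$ is closed and discrete in $\m R$.
\end{Lem}

\begin{proof}
$a)$ Let $h\in G_a$ be the inverse of the component of $\ga_0$ in $G_a$. Then
$h\ga_0\g u$ contains $\g u_a$, so $\Phi(h\ga_0)=0\neq\Phi(\ga_0)$.

$b)$ Let $\ga\in\Ga$ with $0<|\Phi(\ga)|\leq R$. Multiplying $\ga$ on the left
by an element of $\Ga\cap U$ does not change $\Phi(\ga)$, and allows us to
bring $u_\ga$ into a fixed compact subset of $U$. By \eqref{equg}, the vector
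$\ga\om$ is then bounded in terms of $R$. By Lemma \ref{lemorb}.$a$, there are
finitely many possibilities for $\ga\om$, hence for $\Phi(\ga)$.
\end{proof}

%5
\section{Arithmeticity}

We keep Notation \ref{notmain}. Theorem \ref{thmmain} will be deduced in
Section \ref{secend} from the following statement.

\begin{Prop}\label{promain}
There is a $\m Q$-form of $G$ such that $\Ga_0\subset G_{\m Q}$.
\end{Prop}

We prove it in Section \ref{secnonopp} when $\Phi$ vanishes at some point of
$\Ga\smallsetminus P$, and in Sections \ref{secopp} and \ref{secunit} when it
does not.

\subsection{When $\Phi$ vanishes on some $\ga\in\Ga\smallsetminus P$}
\label{secnonopp}

\bq
In this case we find a rational ideal of $\g u$ with a large normalizer.
\eq

Set $\g u':=\ga\g u$ and $\g p':=\ga\g p$. Lemma \ref{lemmax}.$a$, applied to
$\ga$ and to $\ga^{-1}$, gives
\begin{equation}\label{eqv}
\g v:=\g u\cap\g u'=\g p\cap\g u'=\g u\cap\g p'
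\end{equation}
and shows that $\g v$ is $\Ga$-compact. One has $\g v\neq0$ by \eqref{eqphi},
and $\g v\neq\g u$ because $\ga\notin P$. Let $\g w$ be the ideal of $\g u$
generated by $\g v$. Like $\g v$, it is defined over $\m Q$, so it is
$\Ga$-compact by Fact \ref{facmal}.$c$.

\begin{Lem}\label{lemlarge}
The normalizer $\g q:=\g n(\g w)$ contains $\g p$ strictly.
\end{Lem}

\begin{proof}
We first note that, for $Y\in\g g$,
\begin{equation}\label{eqnorm}
\mbox{if $[Y,\g v]\subset\g v$ and $[Y,\g u]\subset\g q$, then $Y\in\g q$.}
\end{equation}
Indeed, the subspace $\{X\in\g w\mid[Y,X]\in\g w\}$ contains $\g v$, and by
the Jacobi identity it is an ideal of $\g u$. So it is equal to $\g w$.

Clearly $\g u\subset\g q$, and then $\g p\cap\g p'\subset\g q$ by
\eqref{eqnorm}. The orthogonal of $(\g p\cap\g p')+\g u$ is
$(\g u+\g u')\cap\g p=\g u+\g v=\g u$. Hence $(\g p\cap\g p')+\g u=\g p$, and
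$\g p\subset\g q$.

Since $\g v$ is a proper subalgebra of the nilpotent algebra $\g u$, one has
$\g v+[\g u,\g u]\neq\g u$. Choose a non-zero linear form on $\g u$ which
vanishes on $\g v+[\g u,\g u]$. As $\g v=\g u\cap\g p'$, it extends to a
linear form $B(Y,\cdot)$ on $\g g$ which vanishes on $\g p'$. Then
$Y\in\g p'^\perp=\g u'$ and $Y\notin\g u^\perp=\g p$. Moreover
$B([Y,\g u],\g u)=B(Y,[\g u,\g u])=0$, that is, $[Y,\g u]\subset\g p$. In
particular $[Y,\g v]\subset\g p\cap\g u'=\g v$. By \eqref{eqnorm}, $Y$ belongs
to $\g q$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{promain} in this case]
By Lemma \ref{lemlarge}, $\dim\g u+\dim\g q>\dim\g g$. So the minimal
dimension $k$ of the spaces
$$
f(g):=\g u_{\m C}\cap g\,\g q_{\m C}\qquad(g\in\bG)
$$
is positive. On the Zariski open set $\bO$ where it is attained, $f$ is a
morphism, defined over $\m R$, to the Grassmannian of $k$-planes of
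$\g u_{\m C}$. This Grassmannian has a $\m Q$-structure given by
$\g u_{\m Q}$. For $g\in\Ga\cap\bO$, the algebra
$\g u\cap g\g q=\g u\cap\g n(g\g w)$ is $\Ga$-compact by Lemma
\ref{lemorb}.$b$. So $f(g)$ is a rational point by Fact \ref{facmal}.$c$.

Suppose that $f$ is invariant under a factor $G_a$. Fix $g\in\Ga\cap\bO$ and,
using \eqref{eqall}, an element $X\in\g u\cap g\g q$ with $X_a\neq0$. Then
$h^{-1}X\in g\g q$ for all $h\in G_a$ close to $e$, hence for all $h\in G_a$
by Zariski density. Applying \eqref{eqideal} to the span of $G_aX$, we get
$\g g_a\subset g\g q$, that is, $\g g_a\subset\g q$. So $\g g_a$ normalizes
$\g w$. By \eqref{eqall} and \eqref{eqideal} again, $\g g_a\subset\g w$. This
is impossible, because $\g w$ is nilpotent.

Thus $f$ depends on every factor, and Proposition \ref{prorat} gives
$\Ga\subset G_{\m Q}$.
\end{proof}

\begin{Exa}
Let $\Ga$ be the image of ${\rm SL}(3,\m Z)$ and $\g u$ the algebra of
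strictly upper triangular matrices. If $\ga$ exchanges the first two
coordinate axes and preserves the third, then
$\g v=\g w=\m RE_{13}\oplus\m RE_{23}$, the algebra $\g q$ is the stabilizer
of a plane, and $k=1$.
\end{Exa}

\subsection{When $\Phi$ does not vanish on $\Ga\smallsetminus P$}
\label{secopp}

\bq
In this case we show that infinitely many elements of $L$ preserve both $\La$
and $\La^-$.
\eq

Let $L_0$ be the stabilizer of $\om$ in $L$. It also fixes $\om^-$, since it
preserves the line $\m R\om^-$ and $b(\om^-,\om)\neq0$. So it preserves the
volumes on $\g u$ and $\g u^-$, and $\Phi$ is invariant under conjugation by
$L_0$. Since $L_0$ is the kernel of a real character of $L$, and $L$ contains
a split torus of dimension two, {\it the group $L_0$ is not compact}.

\begin{Lem}\label{lembdd}
There is $\eps>0$ such that $\|\ell X\|\geq\eps$ for all $\ell\in L_0$ and all
non-zero $X$ in $\La\cup\La^-$.
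\end{Lem}

\begin{proof}
By our assumption and Lemma \ref{lemphi}.$b$, there is $c>0$ such that
$|\Phi|\geq c$ on $\Ga\smallsetminus P$. If $X\in\La^-$ is non-zero, then
$e^X\in\Ga\smallsetminus P$, and so $|\Phi(e^{\ell X})|=|\Phi(e^X)|\geq c$. As
$\Phi$ is continuous and $\Phi(e)=0$, this keeps $\ell X$ away from $0$. For
$X\in\La$, we argue in the same way with the function
$g\mapsto\Phi(\ga_0^{-1}g\ga_0)=b(g\om^-,\om^-)$. It is also invariant under
conjugation by $L_0$, and its absolute value is at least $c$ on
$\Ga\smallsetminus P^-$.
\end{proof}

\begin{Prop}\label{proinf}
The group $L_{\La,\La^-}:=\{\ell\in L\mid\ell\La=\La,\ \ell\La^-=\La^-\}$ is
infinite.
\end{Prop}

\begin{proof}
Let $\ell_n$ go to infinity in $L_0$. By Lemma \ref{lembdd} and Fact
\ref{facmah}, the lattices $\ell_n\La$ and $\ell_n\La^-$ have bounded bases,
which we denote by $(X_{n,1},\ldots,X_{n,d})$ and
$(X_{n,d+1},\ldots,X_{n,2d})$. After extraction, each $X_{n,i}$ has a limit
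$X_i$. The covolumes are constant, so the limits form bases of two lattices
$\La_\infty\subset\g u$ and $\La^-_\infty\subset\g u^-$.

For a word $w$ in the free group on $2d$ letters, consider the polynomial
function on $\g u^d\times(\g u^-)^d$ given by
$$
p_w(Y_1,\ldots,Y_{2d}):=\Phi\bigl(w(e^{Y_1},\ldots,e^{Y_{2d}})\bigr)
-\Phi\bigl(w(e^{X_1},\ldots,e^{X_{2d}})\bigr).
$$
The numbers $\Phi(w(e^{X_{n,1}},\ldots,e^{X_{n,2d}}))$ converge, and they
belong to the closed discrete set $\Phi(\ell_n\Ga\ell_n^{-1})=\Phi(\Ga)$.
Hence $p_w(X_{n,1},\ldots,X_{n,2d})=0$ for $n$ large. By Hilbert's basis
theorem, finitely many of the $p_w$ generate the same ideal as all of them. So
there is $n_0$ such that
\begin{equation}\label{eqwords}
p_w(X_{n,1},\ldots,X_{n,2d})=0\quad
\mbox{for all $n\geq n_0$ and all words $w$.}
\end{equation}

Fix $n\geq n_0$, and let $\Theta\subset G\times G$ be the group generated by
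the $2d$ pairs $(e^{X_i},e^{X_{n,i}})$. Both of its projections are Zariski
dense, and \eqref{eqwords} says that $\Phi(g)=\Phi(g')$ for all
$(g,g')\in\Theta$. By Lemmas \ref{lemphi}.$a$ and \ref{lemgou}, there is
$\al_n\in{\rm Aut}(\g g_{\m C})$ which conjugates each $e^{X_i}$ to
$e^{X_{n,i}}$. This means that
$$
\al_nX_i=X_{n,i}\quad\mbox{for all }i\leq2d .
$$
The $X_i$ generate the Lie algebra $\g g$. Therefore $\al_n$ preserves $\g g$,
and $\al_n$ tends to the identity as $n\to\infty$. For $n$ large, $\al_n$ thus
lies in $G$, and in fact in $L$, since it preserves $\g u$ and $\g u^-$.

The elements $m_n:=\al_n^{-1}\ell_n$ go to infinity in $L$, and they all send
$(\La,\La^-)$ to $(\La_\infty,\La^-_\infty)$. So they belong to a single coset
of $L_{\La,\La^-}$, which must be infinite.
\end{proof}

\subsection{When the stabilizer $L_{\La,\La^-}$ is infinite}\label{secunit}

\bq
One element of infinite order in the stabilizer is enough to construct a
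rational map with rational values.
\eq

The group $L_{\La,\La^-}$ acts faithfully on $\La\oplus\La^-$, because $\g u$
and $\g u^-$ generate $\g g$. As ${\rm GL}(2d,\m Z)$ has a torsion-free
subgroup of finite index, $L_{\La,\La^-}$ contains an element $\ell$ of
infinite order. After replacing $\ell$ by a power, we may assume that
$\ell\om^-=\om^-$ and that no eigenvalue of $\ell$ is a root of unity other
than $1$.

Let $\Ga_1$ be the normalizer of $\Ga_0$ in $G$. It contains $\Ga_0$ and
$\ell$, and it is discrete. Indeed, $\Ga_0$ is Zariski dense, so it has a
finite subset with trivial centralizer; and since $\Ga_0$ is discrete, the
elements of $\Ga_1$ close to $e$ commute with this subset. The lattices
$\Ga_0\cap U$, $\Ga_1\cap U$ and $\Ga\cap U$ are commensurable, so they define
the same $\m Q$-form of $\g u$.

Let $\overline{\g u}:=\g u/[\g u,\g u]$, with the quotient $\m Q$-form
$\overline{\g u}_{\m Q}$. For $u\in U$, let $\overline u$ be the image of
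$\log u$ in $\overline{\g u}$. The map $u\mapsto\overline u$ is an
$L$-equivariant group morphism. With $u_g$ as in \eqref{equg}, we define a
rational map on $\bO:=\{\Phi\neq0\}$ by
$$
f(g):=(1-\ell)\,\overline{u_g}\ \in\ \overline{\g u}_{\m C}.
$$

\begin{Lem}\label{lemunit}
$a)$ For all $\ga\in\Ga_1\cap\bO$, one has
$f(\ga)\in\overline{\g u}_{\m Q}$.\\
$b)$ The map $f$ depends on every factor.
\end{Lem}

\begin{proof}
$a)$ Write $u:=u_\ga$. The closed subgroup $H:=\ell^{\m Z}U$ of $P$ is
$\Ga_1$-compact. The stabilizer of $\om^-$ in $H$ is $H\cap P^-=\ell^{\m Z}$.
By \eqref{equg}, the stabilizer of $\ga\om$ in $H$ is therefore the discrete
group $u\,\ell^{\m Z}u^{-1}$. Lemmas \ref{lemorb}.$a$ and \ref{lemstab},
applied to $\Ga_1$, show that this group is $\Ga_1$-compact. So
$u\ell^nu^{-1}\in\Ga_1$ for some $n\geq1$. The commutator
$u\ell^nu^{-1}\ell^{-n}$ then lies in $\Ga_1\cap U$, and its image in
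$\overline{\g u}$ is rational:
$$
(1-\ell^n)\,\overline u=(1+\ell+\cdots+\ell^{n-1})\,f(\ga)
\ \in\ \overline{\g u}_{\m Q}.
$$
The endomorphism $1+\ell+\cdots+\ell^{n-1}$ of $\overline{\g u}$ is rational,
and it is invertible by our choice of $\ell$. Hence $f(\ga)$ is rational.

$b)$ For $h\in U\cap G_a$ one has $f(h\ga_0)=(1-\ell)\,\overline h$, while
$f(\ga_0)=0$. Suppose that $f$ is invariant under $G_a$. Then $\ell$ acts
trivially on $\g u_a/[\g u_a,\g u_a]$. Since $L$ is reductive,
$[\g u_a,\g u_a]$ has an $L$-invariant complement in $\g u_a$, and this
complement generates $\g u_a$. So $\ell$ acts trivially on $\g u_a$, then on
the dual space $\g u_a^-$, and then on $\g g_a$. In other words, $\ell$ lies
in the product $G'$ of the other simple factors. The commutators of $\ell$
with the elements of $\Ga_0$ belong to $\Ga_0\cap G'$, which is trivial by
Lemma \ref{lemirr}. So $\ell$ centralizes $\Ga_0$, and $\ell=e$. This is a
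contradiction.
\end{proof}

By Lemma \ref{lemunit} and Proposition \ref{prorat}, the group $\Ga_1$ lies in
a $\m Q$-form of $G$, and so does $\Ga_0$. Proposition \ref{promain} is now
proved in both cases. \qed

\begin{Exa}
Let $\mathcal O$ be the ring of integers of a real quadratic field, and let
$\Ga$ be the image of ${\rm SL}(2,\mathcal O)$ in ${\rm PGL}(2,\m R)^2$. If
$\ga$ has first column $(x,y)$, then $\Phi(\ga)$ is proportional to the square
of the norm of $y$. For $P^-$ lower triangular, $\ell$ acts on $\g u$ as a
unit $\eta$, and $f(\ga)=(1-\eta)\,x/y$.
\end{Exa}

\subsection{End of the proof}\label{secend}

\bq
It remains to apply the theorem of Raghunathan and Venkataramana.
\eq

\begin{proof}[Proof of Theorem \ref{thmmain}]
The group $\Ga$ is irreducible by Lemma \ref{lemirr}. Endow $G$ with the
$\m Q$-form of Proposition \ref{promain}. The groups $U$ and $U^-$ are the
Zariski closures of their intersections with $\Ga_0$, so they are defined over
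$\m Q$. By Fact \ref{facmal}, these intersections are commensurable with
$U_{\m Z}$ and $U^-_{\m Z}$.

This $\m Q$-form is $\m Q$-simple. Indeed, a non-trivial normal
$\m Q$-subgroup $G'$ meets $U$ in a non-trivial unipotent $\m Q$-subgroup. So
$G'\cap U_{\m Z}$ is infinite, hence $G'\cap\Ga$ is infinite, and $G'=G$.

By Proposition \ref{prorv}, $\Ga\cap G_{\m Z}$ has finite index in $G_{\m Z}$,
so it is a lattice of $G$. Since $\Ga$ is discrete, $\Ga\cap G_{\m Z}$ also has
finite index in $\Ga$. Thus $\Ga$ is a lattice commensurable with $G_{\m Z}$.
Finally, $\Ga$ contains non-trivial unipotent elements. Their conjugacy
classes in $G$ accumulate at $e$, so $G/\Ga$ is not compact.
\end{proof}

\end{document}
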